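\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MG}{\mathcal G}
\newcommand{\bfx}{{\bm x}}
\newcommand{\bfy}{{\bm y}}
\newcommand{\bfz}{{\bm z}}
\newcommand{\bfw}{{\bm w}}
\newcommand{\bfn}{{\bm n}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of gap filling along curved interfaces}
\author{Claude}
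\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot and Zhu showed that an interface between two distinct topological insulators has spectrum throughout the bulk gap, provided that each insulator occupies arbitrarily large balls. We give a short proof, based on one slowly varying gauge transformation. For balls of radius $R$ it bounds the remaining gaps by $O(1/R)$, in place of $O(\ln R/R)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Place an insulator $H_+$ on a set $\Omega\subset\ZZ^2$ and an insulator $H_-$ on its complement, and call the resulting Hamiltonian $H_e$. Suppose that $H_+$ and $H_-$ share a spectral gap $\MG$, in which their Hall conductances differ. Drouot and Zhu \cite{DZ23} proved that the spectrum of $H_e$ covers $\MG$ whenever $\Omega$ and $\Omega^c$ contain balls of every radius. They obtained this from an estimate for finite samples: balls of radius $R$ force the spectrum to be $O(\ln R/R)$-dense in $\MG$.

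This note proves both statements by a variational argument. A difference of conductances produces two states, one on each side of the gap, that are related by a slowly varying gauge transformation. Their energies are then close, so the gap is small. The argument never compares the spectral projections of two Hamiltonians, and its only quantitative tool is Schur's test. It also removes the logarithm.

\subsection{Topological insulators and interface operators}
The setting is that of \cite{DZ23}. Fix $\nu\in(0,1]$. An operator $H$ on $\ell^2(\ZZ^2,\CC^d)$ is \emph{short-range} if
\begin{equation}\label{eq:short}
|H(\bfx,\bfy)|\le \nu^{-1}e^{-2\nu|\bfx-\bfy|},\qquad \bfx,\bfy\in\ZZ^2,
\end{equation}
where $|\bfx|=|x_1|+|x_2|$. Let $H$ be selfadjoint and short-range, and let $\lambda\in\RR$ lie outside its spectrum $\Sigma(H)$. Write $P=\1_{(-\infty,\lambda)}(H)$ and $\Lambda_j=\1_{\{x_j\ge0\}}$. The \emph{bulk conductance} is
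\begin{equation}\label{eq:kubo}
\sigma(H,\lambda)=-2\pi i\Tr\Big(P\big[[P,\Lambda_1],[P,\Lambda_2]\big]\Big).
\end{equation}
The operator under the trace is trace-class \cite{EGS05}. Since $\sigma(H,\lambda)$ depends only on $P$, it is constant on each spectral gap.

\begin{assumption}\label{a1}
The operators $H_+$ and $H_-$ are selfadjoint and short-range. The interval $\MG$ meets neither of their spectra, and $\sigma(H_+,\lambda)\ne\sigma(H_-,\lambda)$ for $\lambda\in\MG$.
\end{assumption}

For $\Omega\subset\ZZ^2$, let $\partial\Omega$ consist of the endpoints of the nearest-neighbor bonds that join $\Omega$ to $\Omega^c$.

\begin{assumption}\label{a2}
The operator $H_e$ is selfadjoint and short-range, and
\begin{equation}\label{eq:edge}
H_e=\1_\Omega H_+\1_\Omega+\1_{\Omega^c}H_-\1_{\Omega^c}+E,\qquad |E(\bfx,\bfy)|\le\nu^{-1}e^{-2\nu d(\bfx,\partial\Omega)}.
\end{equation}
\end{assumption}

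\subsection{Main results}
Let $B_r(\bfn)=\{\bfx\in\ZZ^2:|\bfx-\bfn|\le r\}$. The \emph{filling radius} $\Fr(\Omega)$ is the supremum of those $r$ for which $\Omega$ contains a ball $B_r(\bfn)$, $\bfn\in\ZZ^2$.

\begin{theorem}[Drouot--Zhu]\label{thm:1}
Under Assumptions \ref{a1} and \ref{a2}, if $\Fr(\Omega)=\Fr(\Omega^c)=\infty$, then $\MG\subset\Sigma(H_e)$.
\end{theorem}

We prove it in the following quantitative form.

\begin{theorem}\label{thm:2}
There is $\alpha_\nu>0$, depending only on $\nu$, with the following property. Under Assumptions \ref{a1} and \ref{a2}, if $\Fr(\Omega),\Fr(\Omega^c)\ge R>0$, then every interval contained in $\MG\setminus\Sigma(H_e)$ has length less than $\alpha_\nu/R$.
\end{theorem}

To deduce Theorem \ref{thm:1}, enlarge $\MG$ to an open interval, which is possible because $\Sigma(H_\pm)$ are closed. Letting $R\to\infty$ shows that the open set $\MG\setminus\Sigma(H_e)$ contains no interval of positive length. It is therefore empty.

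Theorem \ref{thm:2} also contains \cite[Theorem 2]{DZ23}. Indeed, let $\delta\ge\alpha_\nu/R$. If $|\MG|\ge\delta$ and $\lambda_*\in\MG$, then the interval $\MG\cap[\lambda_*-\delta,\lambda_*+\delta]$ has length at least $\delta$, so it meets $\Sigma(H_e)$. In the terminology of \cite{DZ23}, $\Sigma(H_e)\cap\MG$ is $\delta$-dense within $\MG$. Their statement is the case $\delta=\alpha_\nu\ln R/R$, $R\ge e$.

\begin{remark}
The strip example of \cite[\S4]{DZ23} shows that the order $1/R$ is optimal. There, two Haldane insulators with a gap $(-\lambda_0s,\lambda_0s)$ occupy a strip of half-width $L$ and its complement, with $\nu$ and $\lambda_0$ independent of $s$ and $L$. The bound $\|H_+^{-1}(H_e-H_+)\|\le C(Ls)^{1/3}$ proved there gives $\|H_e^{-1}\|\le2/(\lambda_0s)$ when $s$ is a small fixed multiple of $1/L$. So a gap of order $1/L$ survives.
\end{remark}

\subsection{Sketch of proof}
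Suppose that $H_e$ has a gap inside $\MG$. Its conductance there differs from that of $H_+$ or from that of $H_-$. As in \cite{DZ23}, we are left with two insulators $H_1,H_2$ that have different conductances and almost agree on a ball of radius comparable to $R$.

The conductance of $H_j$ is the index of $P_juP_j$, where $P_j$ is the spectral projection and $u$ is a phase winding once around the origin. Because of this winding, a scalar phase that behaves like $u$ at infinity cannot vary slowly everywhere. The matrix $u\oplus\bar u$ has no such obstruction. We replace it by an $SU(2)$-valued function $W$ with gradient $O(1/R)$, whose off-diagonal entries are supported in the ball. Since $H_1\approx H_2$ there, $W$ commutes with $H_1\oplus H_2$ up to $O(1/R)$.

The index of $W$ on the range of $P_1\oplus P_2$ is the difference of the two conductances. It is not zero, so $W$ carries some state from one side of the gap to the other. The gap is thus $O(1/R)$.

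\subsection{Relation to existing results}
Gap filling for edges that are not straight was studied in \cite{FGW00,LT22}. The criterion by large balls is due to \cite{DZ23}, and so is the reduction to two insulators that we follow in \S\ref{sec:main}. To compare these insulators, \cite{DZ23} tracks the gap through Combes--Thomas bounds, estimates $P_1-P_2$ on a ball, and inserts the result in a trilinear trace estimate. It concludes with the integrality and translation invariance of \eqref{eq:kubo}, quoted from \cite{EGS05}.

Drouot, Shapiro and Zhu \cite{DSZ25} proved the analogue of Theorem \ref{thm:1} for $\ZZ_2$-insulators, and noted that their method applies to the Hall conductance. They work with $PuP$ and move the center of $u$ by a compact perturbation, as we do. They still need the local bound on $P_1-P_2$, followed by a trace-norm comparison of Riesz projections. The spectral localizer \cite{LS20,CS25} also computes the index from a finite ball. Under \eqref{eq:short} alone, the criteria of those two papers ask for a radius of order $\delta^{-2}$ for a gap of size $\delta$. Our contribution is the argument of \S\ref{sec:gauge}, which takes the place of these comparisons.

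Its ingredients have a long history. Inserting a flux $u$ is Laughlin's idea \cite{L81}. Bounding a gap by the energy cost of a slow twist goes back to Lieb, Schultz and Mattis \cite{LSM61}. An index and a slowly varying bundle are combined in a similar spirit in \cite{GL83,VW84}. The matrix $W$ is the usual unitary lift of $u\oplus u^{-1}$ in K-theory \cite{B98}.

We also use the classical formula $\sigma=\Ind(PuP)$ \cite{ASS94a,BES94,EGS05}, which is the source of the integrality quoted in \cite{DZ23}. It concerns one Hamiltonian and involves no ball or interface. We prove it in Appendix \ref{app}, so that Theorems \ref{thm:1} and \ref{thm:2} rest only on the definition \eqref{eq:kubo} and textbook operator theory.

\subsection{Open problems}
Our proof needs a true spectral gap to separate the energies of the two states. It does not answer the question, raised in \cite{DZ23}, of whether a mobility gap suffices. See \cite{BY26} for half-spaces.

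\subsection{Notations}
\begin{itemize}
\item Kernels are $d\times d$ matrices, with $(A\psi)(\bfx)=\sum_\bfy A(\bfx,\bfy)\psi(\bfy)$. We write $|\cdot|$ and $\tr$ for the operator norm and the trace of a matrix.
\item Functions on $\ZZ^2$ are identified with multiplication operators.
\item For an orthogonal projection $P$, the operator $PAP$ is taken to act on $\Ran P$. The index of a Fredholm operator $F$ is $\Ind F=\dim\Ker F-\dim\Ker F^*$.
\item Constants $C_\nu$ depend only on $\nu$, and may differ between occurrences.
\item Schur's test is the implication $|A(\bfx,\bfy)|\le k(\bfx-\bfy)\Rightarrow\|A\|\le\|k\|_{\ell^1}$.
\end{itemize}

\section{The main proposition}\label{sec:main}

Two insulators with different conductances can be close on a large ball only if their common gap is small:

\begin{prop}\label{prop:main}
Let $H_1,H_2$ be selfadjoint and short-range, with no spectrum in a bounded interval $(a,b)$. Assume that $\sigma(H_1,\lambda)\ne\sigma(H_2,\lambda)$ for $\lambda\in(a,b)$. Then for all $\bfn\in\ZZ^2$ and $r>0$,
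\[
b-a\le\frac{C_\nu}{r}+\big\|\1_{B_r(\bfn)}(H_1-H_2)\big\|.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:2} assuming Proposition \ref{prop:main}]
Let $(a,b)$ be a bounded interval in $\MG\setminus\Sigma(H_e)$. By Assumption \ref{a1}, the conductance of $H_e$ in $(a,b)$ differs from that of $H_+$ or from that of $H_-$. The hypotheses are symmetric, so we may assume the former.

Set $r=R/3$ and choose $\bfn$ with $B_{2r}(\bfn)\subset\Omega$. A point $\bfx\in B_r(\bfn)$ is at distance at least $r$ from $\Omega^c$, and at least $r-1$ from $\partial\Omega$. By \eqref{eq:short} and \eqref{eq:edge}, for such $\bfx$ and all $\bfy$, the matrix
\[
(H_e-H_+)(\bfx,\bfy)=E(\bfx,\bfy)-H_+(\bfx,\bfy)\1_{\Omega^c}(\bfy)
\]
has norm at most $C_\nu e^{-2\nu r}$. Its norm is also at most $C_\nu e^{-2\nu|\bfx-\bfy|}$, since $H_e$ and $H_+$ are short-range. The geometric mean of these bounds is $C_\nu e^{-\nu r}e^{-\nu|\bfx-\bfy|}$, so Schur's test gives
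\[
\big\|\1_{B_r(\bfn)}(H_e-H_+)\big\|\le C_\nu e^{-\nu r}\le\frac{C_\nu}{r}.
\]
Proposition \ref{prop:main} now yields $b-a\le C_\nu/R$. Any $\alpha_\nu$ larger than this constant will do.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

\subsection{The conductance as an index}
Let $u$ be the phase centered at the point where the lines of discontinuity of $\Lambda_1$ and $\Lambda_2$ cross:\footnote{With the convention $\Lambda_j=\1_{\{x_j>0\}}$, replace $\frac12$ by $-\frac12$. Nothing else changes.}
\[
u=\frac{\zeta}{|\zeta|},\qquad \zeta(\bfx)=\big(x_1+\tfrac12\big)+i\big(x_2+\tfrac12\big).
\]
The following classical formula is proved in Appendix \ref{app}.

\begin{prop}\label{prop:index}
Let $H$ be selfadjoint and short-range, $\lambda\in\RR\setminus\Sigma(H)$ and $P=\1_{(-\infty,\lambda)}(H)$. Then $PuP$ is Fredholm and $\Ind(PuP)=\sigma(H,\lambda)$.
\end{prop}

We also record a consequence of the triangle inequality: nonzero vectors $p,q$ in a Euclidean space satisfy
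\begin{equation}\label{eq:unit}
\left\|\frac{p}{\|p\|}-\frac{q}{\|q\|}\right\|\le\frac{2\|p-q\|}{\|p\|}.
\end{equation}

\subsection{A slowly varying gauge transformation}\label{sec:gauge}

\begin{proof}[Proof of Proposition \ref{prop:main}]
1. We first construct $W$. Define $p:\ZZ^2\to\CC\times\RR$ by
\[
p(\bfx)=\Big((x_1-n_1)+i(x_2-n_2),\ \max\big(r-|\bfx-\bfn|,0\big)\Big).
\]
The absolute values of its three real coordinates add up to at least $r$, so $\|p\|\ge r/\sqrt3$. Moreover $\|p(\bfx)-p(\bfy)\|\le\sqrt2\,|\bfx-\bfy|$. Set $(f,g)=p/\|p\|$. Then $|f|^2+g^2=1$ and $0\le g\le\1_{B_r(\bfn)}$. By \eqref{eq:unit}, $f$ and $g$ are Lipschitz with constant $5/r$.

Fix $\lambda\in(a,b)$ and let $P_j=\1_{(-\infty,\lambda)}(H_j)$. On two copies of $\ell^2(\ZZ^2,\CC^d)$, set
\[
H=\begin{bmatrix}H_1&0\\0&H_2\end{bmatrix},\qquad
P=\begin{bmatrix}P_1&0\\0&P_2\end{bmatrix},\qquad
W=\begin{bmatrix}f&ig\\ig&\bar f\end{bmatrix}.
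\]
The operator $W$ is unitary.

2. We show that $W$ carries a state across the gap. Outside $B_r(\bfn)$, $g$ vanishes and $f$ is the phase of $\zeta$ minus a constant. By \eqref{eq:unit}, the matrix function $W-u\oplus\bar u$ tends to $0$ at infinity, so it defines a compact operator. Since $P_2\bar uP_2$ is the adjoint of $P_2uP_2$, Proposition \ref{prop:index} shows that $PWP$ is Fredholm, with
\[
\Ind(PWP)=\Ind(P_1uP_1)+\Ind(P_2\bar uP_2)=\sigma(H_1,\lambda)-\sigma(H_2,\lambda)\ne0.
\]
Hence $PWP$ or $PW^*P$ has a nontrivial kernel. In both cases there is a unit vector $\psi$ such that one of $\psi,W\psi$ lies in $\Ran P$ and the other in $\Ker P$. Now $H\le a$ on $\Ran P$ and $H\ge b$ on $\Ker P$. Therefore
\begin{equation}\label{eq:gap}
b-a\le\big|\langle W\psi,HW\psi\rangle-\langle\psi,H\psi\rangle\big|
=\big|\langle W\psi,[H,W]\psi\rangle\big|\le\big\|[H,W]\big\|.
\end{equation}

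3. It remains to bound the commutator:
\[
[H,W]=\begin{bmatrix}[H_1,f]&i[H_1,g]\\ i[H_2,g]&[H_2,\bar f]\end{bmatrix}
+i\begin{bmatrix}0&g(H_1-H_2)\\ -g(H_1-H_2)&0\end{bmatrix}.
\]
By \eqref{eq:short} and the Lipschitz bound, each entry of the first matrix has a kernel bounded by $5(\nu r)^{-1}|\bfx-\bfy|e^{-2\nu|\bfx-\bfy|}$. By Schur's test, this matrix has norm at most $C_\nu/r$. The second matrix has norm $\|g(H_1-H_2)\|\le\|\1_{B_r(\bfn)}(H_1-H_2)\|$. Together with \eqref{eq:gap}, this proves the proposition.
\end{proof}

\begin{remark}
The proof also covers the $\ZZ_2$-insulators of \cite{DSZ25}. There the Hamiltonians commute with an on-site antiunitary $\Theta$ with $\Theta^2=-1$, and $\sigma$ is replaced by the parity of $\dim\Ker(PuP)$. Among Fredholm operators with $\Theta F\Theta^{-1}=F^*$, the parity of $\dim\Ker F$ is unchanged by compact perturbations \cite{S15}. Our $W$ is a symmetric matrix, so $\Theta W\Theta^{-1}=W^*$. If the invariants of $H_1$ and $H_2$ differ, then $\dim\Ker(PWP)$ is odd, hence nonzero, and \eqref{eq:gap} follows. So Theorem \ref{thm:2} holds in that setting too.
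\end{remark}

\appendix
\section{Proof of the index formula}\label{app}

Steps 1 and 2 below are standard; the second follows \cite{AG98,ASS94b}. Steps 3 and 4 combine the comparison of a sine with its angle, as in \cite{AG98,EGS05}, with the conservation of Kitaev's $2$-current \cite[Appendix C]{K06}. See \cite{LT23} for the cohomological meaning of that conservation law.

\begin{proof}[Proof of Proposition \ref{prop:index}]
1. \emph{Decay of $P$.} For $\xi\in\RR^2$, the operator $H_\xi=e^{i\xi\cdot\bfx}He^{-i\xi\cdot\bfx}$ has kernel $e^{i\xi\cdot(\bfx-\bfy)}H(\bfx,\bfy)$. By \eqref{eq:short} and Schur's test, it is a smooth function of $\xi$ in operator norm. Its spectrum does not depend on $\xi$. Integrating along a fixed contour around $\Sigma(H)\cap(-\infty,\lambda)$, we see that
\[
e^{i\xi\cdot\bfx}Pe^{-i\xi\cdot\bfx}=\frac1{2\pi i}\oint(z-H_\xi)^{-1}dz
\]
is smooth as well. Its derivatives at $\xi=0$ are bounded operators with kernels $(i(\bfx-\bfy))^\beta P(\bfx,\bfy)$, for all multi-indices $\beta$. This gives the first of the two bounds
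\begin{equation}\label{eq:decay}
|P(\bfx,\bfy)|\le C_N(1+|\bfx-\bfy|)^{-N}\ \text{ for all }N,\qquad
|u(\bfx)-u(\bfy)|\le h(\bfx)|\bfx-\bfy|.
\end{equation}
The second holds by \eqref{eq:unit}, with $h=2/|\zeta|\in\ell^3(\ZZ^2)$.

2. \emph{The index is a trace.} Let $Q=uP\bar u$ and $D=Q-P$. By \eqref{eq:decay}, the kernel
\[
D(\bfx,\bfy)=P(\bfx,\bfy)\big(u(\bfx)\bar u(\bfy)-1\big)
\]
is bounded by $h(\bfx)k(\bfx-\bfy)$ for some $k\in\ell^1(\ZZ^2)$. The part of $D$ on a diagonal $\bfx-\bfy=\bfw$ is a multiplication operator times a translation, with Schatten $3$-norm at most $d^{1/3}\|h\|_{\ell^3}k(\bfw)$. Summing over $\bfw$ shows that $D$ is compact and $D^3$ is trace-class. In particular $[u,P]=Du$ is compact. So $P\bar uP$ inverts $PuP$ modulo compact operators, and $PuP$ is Fredholm.

The operator $S=1-P-Q$ satisfies $SD=-DS$ and $S^2=1-D^2$. For $0<\mu<1$, it therefore maps $\Ker(D-\mu)$ bijectively onto $\Ker(D+\mu)$. Only the eigenvalues $\pm1$ of $D$ survive in the trace, and
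\[
\Tr D^3=\dim(\Ran Q\cap\Ker P)-\dim(\Ran P\cap\Ker Q)=\Ind(PuP).
\]
The last equality holds because the two intersections are $u\Ker(PuP)$ and $\Ker(P\bar uP)$.

3. \emph{Both traces have the same form.} Put $J(\bfx,\bfy,\bfz)=\tr\big(P(\bfx,\bfy)P(\bfy,\bfz)P(\bfz,\bfx)\big)$. For a bounded function $\phi$ on $\ZZ^2\times\ZZ^2$, set
\[
T(\phi)=\sum_\bfx\Big(\sum_{\bfy,\bfz}J(\bfx,\bfy,\bfz)\big(\phi(\bfx,\bfy)+\phi(\bfy,\bfz)+\phi(\bfz,\bfx)\big)\Big)
\]
whenever the outer sum converges absolutely. The inner one always does, by \eqref{eq:decay}. Define
\[
v=\frac{(2\Lambda_1-1)+i(2\Lambda_2-1)}{\sqrt2},\quad
s_u(\bfx,\bfy)=\im\big(\bar u(\bfx)u(\bfy)\big),\quad
s_v(\bfx,\bfy)=\im\big(\bar v(\bfx)v(\bfy)\big).
\]
We evaluate $\Tr D^3$ and the trace in \eqref{eq:kubo} by summing the diagonal kernels over $\bfx$. The coefficients of $J(\bfx,\bfy,\bfz)$ are, respectively,
\begin{gather*}
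\big(u(\bfx)\bar u(\bfy)-1\big)\big(u(\bfy)\bar u(\bfz)-1\big)\big(u(\bfz)\bar u(\bfx)-1\big)
=-2i\big(s_u(\bfx,\bfy)+s_u(\bfy,\bfz)+s_u(\bfz,\bfx)\big),\\
\tfrac12\im\Big(\big(\bar v(\bfz)-\bar v(\bfy)\big)\big(v(\bfx)-v(\bfz)\big)\Big)
=\tfrac12\big(s_v(\bfx,\bfy)+s_v(\bfy,\bfz)+s_v(\bfz,\bfx)\big).
\end{gather*}
Thus $\Tr D^3=-2i\,T(s_u)$ and $\sigma(H,\lambda)=-\pi i\,T(s_v)$. We must show that $T(s_u-\frac\pi2s_v)=0$.

4. \emph{The difference vanishes.} The unit vector $v(\bfx)$ bisects the quadrant containing $u(\bfx)$, so $u=ve^{i\theta}$ with $|\theta|<\pi/4$. Define two antisymmetric functions
\[
t(\bfx,\bfy)=\tfrac\pi2s_v(\bfx,\bfy)+\theta(\bfy)-\theta(\bfx),\qquad \phi=s_u-t.
\]
The terms in $\theta$ cancel around each triangle, so $T(s_u-\frac\pi2s_v)=T(\phi)$. We claim that
\begin{equation}\label{eq:cubic}
|\phi(\bfx,\bfy)|\le|u(\bfx)-u(\bfy)|^3.
\end{equation}
If $v(\bfy)=-v(\bfx)$, this holds because $|\phi|\le1+\pi/2$ and $|u(\bfx)-u(\bfy)|\ge\sqrt2$. Otherwise $\bar v(\bfx)v(\bfy)$ is $1$ or $\pm i$, and so equals $e^{i\pi s_v/2}$. Then $\bar u(\bfx)u(\bfy)=e^{it}$ with $|t|<\pi$, and
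\[
|\phi|=|\sin t-t|\le|t|^3/6\le(2|t|/\pi)^3\le|e^{it}-1|^3,
\]
which is \eqref{eq:cubic}.

By \eqref{eq:decay}, \eqref{eq:cubic} and $h\in\ell^3$, the function $J(\bfx,\bfy,\bfz)\phi(\bfx,\bfy)$ is absolutely summable in all three variables. Since $J$ is invariant under cyclic permutations and $P^2=P$,
\[
T(\phi)=3\sum_{\bfx,\bfy,\bfz}J(\bfx,\bfy,\bfz)\phi(\bfx,\bfy)
=3\sum_{\bfx,\bfy}\tr\big(P(\bfx,\bfy)P(\bfy,\bfx)\big)\phi(\bfx,\bfy).
\]
The last summand is antisymmetric in $(\bfx,\bfy)$, so $T(\phi)=0$.
\end{proof}

\end{document}
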